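\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem*{theorem_nonumber}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dof}{\backslash}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Decomposition of Binary Signed-Graphic Matroids:\\ A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Papalamprou and Pitsoulis characterizes binary signed-graphic matroids by two conditions on the bridges of a
non-graphic cocircuit. We show that the theorem is false as stated: a binary matroid on 15 elements satisfies both conditions and
is not signed-graphic. We then give a short proof of all that remains true. The conditions are always necessary, and they are
sufficient precisely when the matroid is regular. The proof works with row spaces over $GF(3)$ and relies only on standard facts
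about matroids and signed graphs.
\end{abstract}

\section{Introduction}\label{sec_intro}

Tutte's theory of bridges~\cite{Tutte:1959,Tutte:1965} reduces the question of whether a binary matroid is graphic to the same
question for certain minors, the $Y$-components, determined by a cocircuit $Y$. Papalamprou and Pitsoulis~\cite{PapPit} carried this
reduction over to signed-graphic matroids. Their main theorem is the statement below with condition (iii) left out.
\emph{In that form the theorem is false}, as we show by an explicit example. The purpose of this paper is to give a short proof
of the corrected statement.

\begin{theorem_nonumber}[Decomposition]
Suppose that $Y$ is a cocircuit of a connected binary matroid $M$ and that $M\dof Y$ is not graphic. Then $M$ is signed-graphic if and
only if the following hold:
\begin{itemize}
\item[(i)] $Y$ is bridge-separable,
\item[(ii)] one $Y$-component of $M$ is signed-graphic and all the others are graphic, and
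\item[(iii)] $M$ is regular.
\end{itemize}
Condition (iii) is not a consequence of (i) and (ii).
\end{theorem_nonumber}

\noindent
No valid case of the original statement is lost. The necessity of (i) and (ii) is proved under the original hypotheses. Their
sufficiency is proved for every regular matroid, and it cannot hold for any other binary matroid, since a binary signed-graphic matroid is
regular. Our example also refutes the formulation quoted by Pitsoulis and Vretta~\cite{PitVre}, in which (i) is made a hypothesis.
Arguments that only decompose a matroid already known to be signed-graphic are unaffected.

The overall plan for sufficiency is due to Tutte and is also followed in~\cite{PapPit}: realize each of the two classes of bridges
with $Y$ as the star of a vertex, and join the two realizations along $Y$. For graphic matroids this plan underlies the algorithms
in~\cite{Tutte:1960,BixCunn:80}, and Tutte~\cite{Tutte:1964} treated the graphic problem algebraically, in terms of binary matrices with
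at most two ones per column. The argument of~\cite{PapPit} adds to it the structure of tangled signed graphs, a classification of their bonds,
a graphical description of the partition induced by each bridge, and a case analysis of reversings at 2-separations. It also invokes
Tutte's theorems on the graphic case. We need none of these. For necessity, we observe that all negative edges can be switched into a single
bridge, after which the problem concerns an ordinary graph. For sufficiency, we build the incidence matrix inside the ternary row space of
$M$, by repeatedly replacing two rows with one. The matrix then represents $M$ automatically. This removes the final comparison of
two matroids, which is the step that fails in~\cite{PapPit}.

Section~\ref{sec_prelim} collects the standard facts that we use and proves a lemma on half edges.
Section~\ref{sec_decomposition} contains the proof of the equivalence, stated as Theorem~\ref{thrm_decomposition}. It ends with the
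counterexample, Theorem~\ref{thrm_example}, which can be read independently of that proof.

\section{Preliminaries}\label{sec_prelim}

We follow Diestel~\cite{Diestel:05} for graphs, Zaslavsky~\cite{Zaslavsky:1982} for signed graphs and Oxley~\cite{Oxley:92} for
matroids. Vectors and matrices are over $GF(3)$ unless another field is named.

\subsection{Graphs and Signed Graphs}

A \emph{signed graph} $\Sigma=(G,\sigma)$ is a graph $G$ with a sign $\sigma(e)=\pm1$ on each edge. An edge with two distinct ends is a
\emph{link}, and an edge with a single end is a \emph{half edge}. We replace negative loops by half edges, which does not change the
matroid. We disregard positive loops and loose edges, which are loops of the matroid.

A cycle is \emph{negative} if it has an odd number of negative edges, and \emph{positive} otherwise. A half edge counts as a negative cycle.
We call $\Sigma$ \emph{balanced} if it has no negative cycle, and we call $v$ a \emph{balancing vertex} if $\Sigma-v$ is balanced.
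\emph{Switching} at $v$ reverses the signs of the links at $v$. A balanced signed graph can be switched so that all its edges are positive.
To contract a link, switch so that it is positive and identify its ends. To contract a half edge at $v$, remove $v$, so that each link at $v$
becomes a half edge at its other end.

\subsection{Signed-Graphic Matroids}

Write $\one_v$ for the unit vector of a vertex $v$. An \emph{incidence matrix} of $\Sigma$ has the column $\pm(\one_u-\sigma(e)\one_v)$ for each link
$e=uv$, and the column $\pm\one_v$ for each half edge at $v$. It represents the \emph{signed-graphic matroid} $M(\Sigma)$~\cite{Zaslavsky:1982}. Hence
\begin{quote}
\emph{a matroid is signed-graphic if and only if it is represented over $GF(3)$ by a matrix with at most two nonzero entries in each column.}
\end{quote}
Switching does not change $M(\Sigma)$, deletion and contraction in $\Sigma$ agree with those in $M(\Sigma)$, and positive cycles are circuits. We also use the
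following elementary facts; see~\cite{Zaslavsky:1982,SliQin:07}.

\begin{proposition}\label{prop_basic}
Let $\Sigma$ be a signed graph with vertex set $V$.
\begin{itemize}
\item[(i)] The columns of a connected unbalanced subgraph span all vectors supported on its vertices. In general, the rank of $M(\Sigma)$ is $|V|$ minus
the number of balanced components of $\Sigma$.
\item[(ii)] If every negative cycle of $\Sigma$ is a half edge, or if $\Sigma$ has a balancing vertex, then $M(\Sigma)$ is graphic.
\end{itemize}
\end{proposition}

Let $W$ be the row space of a matrix that represents a matroid $M$. Recall that $W$ determines $M$, and that the cocircuits of $M$ are the minimal supports of
nonzero vectors of $W$. The vectors of $W$ that vanish on a set $X$ form the row space of a representation of $M/X$. The set $X$ is a separator exactly when $W$ is
closed under setting the coordinates outside $X$ to zero. Two classical theorems, both in~\cite{Oxley:92}, will be needed.

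\begin{theorem}[Tutte]\label{thrm_regular}
A matroid is regular if and only if it is both binary and ternary.
\end{theorem}

\begin{theorem}[Brylawski and Lucas~\cite{BryLuc}]\label{thrm_unique}
If two matrices over $GF(3)$ represent the same matroid, then some columns of the first can be negated so that it has the same row space as the second.
\end{theorem}

\subsection{Signed Graphs with a Half Edge}

The next lemma is a special case of the description of binary signed-graphic matroids by Pagano~\cite{Pagano:1998} and Slilaty and Qin~\cite{SliQin:07}.
We include the standard argument so as not to depend on that description.

\begin{lemma}\label{lem_half}
Let $\Sigma$ be a connected signed graph with a half edge. If $M(\Sigma)$ is binary, then it is graphic.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Suppose that $\Sigma$ has a cut vertex $c$. Split $\Sigma$ into smaller connected subgraphs $\Sigma_1$ and $\Sigma_2$
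that share only $c$, with a half edge in $\Sigma_1$. If $\Sigma_2$ is balanced, then $M(\Sigma)=M(\Sigma_1)\oplus M(\Sigma_2)$. Otherwise the two column spaces meet
in the line spanned by $\one_c$. Then $M(\Sigma)$ is the 2-sum of $M(\Sigma_1')$ and $M(\Sigma_2')$, where $\Sigma_i'$ is $\Sigma_i$ with a new half edge at $c$. Each
$\Sigma_i'$ is a minor of $\Sigma$, because a negative cycle on the other side can be contracted to a half edge at $c$. In both cases the summands are graphic, by
induction and Proposition~\ref{prop_basic}(ii), and so is $M(\Sigma)$.

Suppose now that there is no cut vertex, and let $h$ be a half edge at a vertex $v$. By Proposition~\ref{prop_basic}(ii) we may assume that there is a negative cycle
made of links; let $C$ be any such cycle. If there is a half edge at a vertex $v'\neq v$, Menger's theorem gives two disjoint, possibly trivial, paths from $\{v,v'\}$ to $C$.
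If $v$ is not on $C$, it gives two paths from $v$ to $C$ that share only $v$, and contracting $h$ turns their first edges into half edges. In either case $\Sigma$ has a minor
consisting of a negative cycle of length two with a half edge at each vertex. The matroid of this minor is $U_{2,4}$, which is not binary. So every negative cycle contains $v$,
and Proposition~\ref{prop_basic}(ii) applies.
\end{proof}

\section{Decomposition}\label{sec_decomposition}

Section~\ref{subsec_bridges} sets up the bridges of a cocircuit. Necessity is proved in Section~\ref{subsec_bonds} and sufficiency in Section~\ref{subsec_shores}.
The counterexample is in Section~\ref{subsec_example}.

\subsection{Bridges}\label{subsec_bridges}

Let $Y$ be a cocircuit of a matroid $M$ on $E$. We call $Y$ \emph{non-graphic} if $M\dof Y$ is not graphic. The \emph{bridges} of $Y$ are the connected components of
$M\dof Y$, regarded as subsets of $E$. The \emph{$Y$-component} of a bridge $B$ is
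\[
M_B:=M/(E-(B\cup Y)).
\]
It has $Y$ as a cocircuit, and $M_B\dof Y=M|B$.

Let $\pi(B)$ be the family of minimal nonempty subsets of $Y$ that are intersections of cocircuits of $M_B$. The intersection of all cocircuits through a non-loop element
is its parallel class. Hence \emph{$\pi(B)$ is the partition of $Y$ into parallel classes of $M_B$}. Two bridges $B$ and $B'$ \emph{avoid} each other if $P\cup P'=Y$ for some
$P\in\pi(B)$ and $P'\in\pi(B')$. The cocircuit $Y$ is \emph{bridge-separable} if its bridges can be divided into two classes, possibly empty, such that distinct bridges in the
same class avoid each other.

When $M$ is ternary, we fix a representation with row space $W$. We scale its columns so that the characteristic vector $y$ of $Y$ lies in $W$. The vectors of $W$ supported in $Y$
are then the multiples of $y$. Let $W_B$ be the space of vectors of $W$ supported in $B\cup Y$. It contains $y$, and apart from zero coordinates it is the row space of a
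representation of $M_B$. The following facts go back to Tutte~\cite{Tutte:1959}.

\begin{lemma}\label{lem_spaces}
Let $Y\neq E$ be a cocircuit of a connected ternary matroid $M$. Then:
\begin{itemize}
\item[(i)] $W$ is the sum of the spaces $W_B$,
\item[(ii)] every $Y$-component is connected, and
\item[(iii)] every vector of $W_B$ is constant on each member of $\pi(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $w\in W$. As a bridge $B$ is a separator of $M\dof Y$, some $w_B\in W_B$ agrees with $w$ on $B$. The vector $w-\sum_B w_B$ is supported in $Y$, so it is a multiple of $y$.

(ii) Each of $B$ and $Y$ lies within one component of $M_B$. If $M_B$ were disconnected, $B$ would be a separator of $M_B$, and then by (i) a separator of $M$.

(iii) Parallel elements have proportional columns, and the factor is $1$ because $y\in W_B$.
\end{proof}

The next lemma selects a bridge that behaves like an end block of a graph.

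\begin{lemma}\label{lem_leaf}
Let $U$ be a nonempty set of bridges, any two of which avoid each other. There are $B\in U$ and $S\in\pi(B)$ such that, for every $B'\in U-\{B\}$, the set $Y-S$ is contained in a
member of $\pi(B')$.
\end{lemma}

\begin{proof}
Choose $B\in U$ and $S\in\pi(B)$ with $|S|$ maximum and, subject to this, with $|\pi(B)|$ maximum. Given $B'$, take $P\in\pi(B)$ and $P'\in\pi(B')$ with $P\cup P'=Y$. If $P=S$, then
$Y-S\subseteq P'$. Otherwise $S\subseteq Y-P\subseteq P'$, and equality holds throughout by the choice of $S$. Then $|\pi(B)|=2$ and $S\in\pi(B')$. The second choice gives $|\pi(B')|\le 2$,
so $Y-S\in\pi(B')$.
\end{proof}

\subsection{Cocircuits and Bonds}\label{subsec_bonds}

We now show that a non-graphic cocircuit is an ordinary bond of the underlying graph, and that the signs matter in only one bridge.

\begin{lemma}\label{lem_structure}
Let $M=M(\Sigma)$ be connected and binary, where $\Sigma$ has no isolated vertices. Let $Y$ be a cocircuit of $M$ with a bridge $B_0$ such that $M|B_0$ is not graphic. Then:
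\begin{itemize}
\item[(i)] $\Sigma\dof Y$ has exactly two components, and every edge of $Y$ joins them;
\item[(ii)] all edges of $\Sigma$ are links, and after switching all edges outside $B_0$ are positive.
\end{itemize}
\end{lemma}

\begin{proof}
Since $M$ and $M|B_0$ are connected, so are $\Sigma$ and the subgraph formed by $B_0$. This subgraph is unbalanced, because $M|B_0$ is not graphic. Let $V_0$ be its vertex set. We claim that
\begin{equation}\label{eq_two}
\text{every negative cycle of $\Sigma$ has at least two vertices in $V_0$.}
\end{equation}
A negative cycle that violates \eqref{eq_two} is either a half edge in $B_0$ or has no edge in $B_0$. In the second case it can be contracted, together with a shortest path to $V_0$, to a half edge
at a vertex of $V_0$. Either way Lemma~\ref{lem_half} shows that $M|B_0$ is graphic. This contradiction proves \eqref{eq_two}. In particular there are no half edges.

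The columns of $B_0$ span all vectors supported on $V_0$, and the columns of any path between two vertices of $V_0$ span a nonzero such vector. As $B_0$ is a separator of $M\dof Y$, there is no such
path in $\Sigma\dof(Y\cup B_0)$. Thus each component of $\Sigma\dof(Y\cup B_0)$ has at most one vertex in $V_0$, and is balanced by \eqref{eq_two}. Let $\Sigma_v$ be the component containing $v\in V_0$.

The components that miss $V_0$ are exactly the balanced components of $\Sigma\dof Y$. Since $E-Y$ is a hyperplane, Proposition~\ref{prop_basic}(i) shows that there is exactly one of them, say $\Sigma^+$,
and that restoring any edge of $Y$ leaves no balanced component. By \eqref{eq_two} such an edge cannot create a negative cycle on the vertices of $\Sigma^+$. So it joins $\Sigma^+$ to some $\Sigma_v$, which
proves (i).

Switch so that all edges of $\Sigma^+$ and of each $\Sigma_v$ are positive. Two edges of opposite signs between $\Sigma^+$ and the same $\Sigma_v$ would lie on a negative cycle violating \eqref{eq_two}.
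Hence, by switching at all vertices of $\Sigma_v$ where necessary, we make the edges of $Y$ positive as well.
\end{proof}

\begin{theorem}\label{thrm_necessity}
A non-graphic cocircuit $Y$ of a connected binary signed-graphic matroid $M$ is bridge-separable. Moreover, exactly one $Y$-component is not graphic, and that one is signed-graphic.
\end{theorem}

\begin{proof}
Some bridge $B_0$ has $M|B_0$ non-graphic. The minor $M_{B_0}$ is therefore signed-graphic and not graphic. Write $M=M(\Sigma)$, with $\Sigma=(G,\sigma)$ switched as in Lemma~\ref{lem_structure}.
Contracting $B_0$ deletes the rows of its vertices from the incidence matrix. What remains is an oriented incidence matrix of $G/B_0$ without the row of the contracted vertex. Hence $M/B_0=M(G)/B_0$.
So for $B\neq B_0$ the matroid $M_B$ is a contraction of $M(G)$, and is graphic.

We next observe that, for every bridge $B$,
\begin{equation}\label{eq_parallel}
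\text{if a cycle of $G$ meets $B\cup Y$ in just two edges $e,f\in Y$, then $e,f$ are parallel in $M_B$.}
\end{equation}
Indeed, the cycle is a circuit of $M(G)$, and if $B=B_0$ it is positive and hence a circuit of $M$. In both cases $\{e,f\}$ is dependent in $M_B$, and $Y$ contains no loop of $M_B$.

Each bridge forms a connected subgraph of $G\dof Y$. Classify the bridges according to which of the two components of $G\dof Y$ contains them. Let $B$ and $B'$ be distinct bridges in the same component $L$.
Let $J$ be the component of $L\dof B'$ containing $B$, and let $J'$ be the component of $L\dof B$ containing $B'$. A shortest path in $L$ from a vertex to the vertex set of $B\cup B'$ uses no edge of
$B\cup B'$. So every vertex of $L$ is in $J$ or in $J'$.

Any two edges of $Y$ with an end in $J'$ can be completed to a cycle by a path in $J'$ and a path in the other component of $G\dof Y$. By \eqref{eq_parallel}, all these edges lie in one member of $\pi(B)$.
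In the same way, the edges of $Y$ with an end in $J$ lie in one member of $\pi(B')$. These two members cover $Y$, so $B$ and $B'$ avoid each other.
\end{proof}

\subsection{Shores}\label{subsec_shores}

In the two lemmas below, $M$ is connected and regular, $Y\neq E$ is a cocircuit, and $W$, $y$ and $W_B$ are as in Section~\ref{subsec_bridges}. For a set $U$ of bridges, let $W_U$ be the span of $y$ and the
spaces $W_B$ with $B\in U$. A \emph{shore} for $U$ is a finite list $R$ of vectors of $W_U$ such that:
\begin{itemize}
\item[(S1)] $R$ and $y$ together span $W_U$;
\item[(S2)] at each element of $Y$, one member of $R$ has value $1$ and all the others vanish;
\item[(S3)] at each element of $E-Y$, at most two members of $R$ are nonzero.
\end{itemize}
The shore is \emph{balanced} if its members sum to $y$. One should think of $R$ as the rows of an incidence matrix that belong to the vertices on one side of the bond $Y$.

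\begin{lemma}\label{lem_single}
Let $B$ be a bridge. If $M_B$ is graphic, then $\{B\}$ has a balanced shore. If $M_B$ is signed-graphic and $M|B$ is not graphic, then $\{B\}$ has a shore.
\end{lemma}

\begin{proof}
The matroid $M_B$ is connected and binary, and $B$ is the only bridge of $Y$ in it. In both cases we can write $M_B=M(\Sigma)$, where $Y$ consists of positive links joining the two components of $\Sigma\dof Y$.
In the first case, take a connected graph with all edges positive; in the second, apply Lemma~\ref{lem_structure}. One of the two components contains $B$. The other has no edges, so it is a single vertex $u$.

By Theorem~\ref{thrm_unique}, $\Sigma$ has an incidence matrix whose rows, extended by zeros, span $W_B$. The row of $u$ has support $Y$. Negating the matrix if necessary, we may assume that this row is $-y$.
The other rows form a shore, where (S2) holds because the edges of $Y$ are positive links. In the first case the sum of all the rows is zero, so the shore is balanced.
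\end{proof}

\begin{lemma}\label{lem_glue}
Let $U$ be a set of bridges, any two of which avoid each other. Suppose that a shore is given for each $\{B\}$ with $B\in U$, and that at most one of these shores is not balanced. Then $U$ has a shore, which is
balanced if all the given shores are.
\end{lemma}

\begin{proof}
We use induction on $|U|$. For $U=\emptyset$ take the single vector $y$. Otherwise choose $B$ and $S$ by Lemma~\ref{lem_leaf}. Let $R_1$ be the given shore for $\{B\}$, and let $R_2$ be the shore for $U-\{B\}$
provided by induction. At least one of the two is balanced.

By Lemma~\ref{lem_spaces}(iii), the members of $R_1$ are constant on $S$ and those of $R_2$ are constant on $Y-S$. So by (S2) some $r_1\in R_1$ equals $1$ on $S$, and some $r_2\in R_2$ equals $1$ on $Y-S$.
(If $S=Y$, any $r_2$ will do.) Form $R$ by concatenating $R_1$ and $R_2$ and replacing the pair $r_1,r_2$ with the single vector
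\[
r:=r_1+r_2-y .
\]

On $B\cup(Y-S)$, the vector $r_2-y$ and the other members of $R_2$ vanish. So at each of these elements $R$ has the same nonzero values as $R_1$. On the rest of $E$, the vector $r_1-y$ and the other members of
$R_1$ vanish, so there $R$ has the same nonzero values as $R_2$. This gives (S2) and (S3).

Choose $i$ with $R_i$ balanced. Then $r_i$ is $y$ minus the sum of the other members of $R_i$, so it lies in the span of $R$ and $y$. Since $r_1+r_2=r+y$, both $r_1$ and $r_2$ lie in this span, which gives (S1).
Finally, if $R_1$ and $R_2$ are both balanced, then the members of $R$ sum to $y+y-y=y$.
\end{proof}

The main result now follows.

\begin{theorem}\label{thrm_decomposition}
A connected binary matroid $M$ with a non-graphic cocircuit $Y$ is signed-graphic if and only if the following hold:
\begin{itemize}
\item[(i)] $Y$ is bridge-separable,
\item[(ii)] one $Y$-component of $M$ is signed-graphic and all the others are graphic, and
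\item[(iii)] $M$ is regular.
\end{itemize}
\end{theorem}

\begin{proof}
If $M$ is signed-graphic, then (i) and (ii) hold by Theorem~\ref{thrm_necessity}, and (iii) holds by Theorem~\ref{thrm_regular}.

Conversely, assume (i)--(iii), and let $B_0$ be a bridge with $M|B_0$ non-graphic. Then $M_{B_0}$ is not graphic, so it is the exceptional $Y$-component in (ii). Divide the bridges into classes $U$ and $U'$
as in (i), with $B_0\in U$. Lemmas~\ref{lem_single} and~\ref{lem_glue} give a shore $R$ for $U$ and a balanced shore $R'$ for $U'$.

Let $A$ be the matrix whose rows are the members of $R$ and of $R'$. The rows in $R'$ sum to $y$. So by (S1) and Lemma~\ref{lem_spaces}(i) the row space of $A$ is $W$, and $A$ represents $M$. By (S2), a column
indexed by $Y$ has two nonzero entries. Any other column vanishes on one of the two shores, and so has at most two nonzero entries by (S3). Therefore $M$ is signed-graphic.
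\end{proof}

If no two bridges overlap, that is, if all pairs avoid each other, we may take $U'=\emptyset$. Then $y$ is itself a row of $A$, so $Y$ is the star of a vertex. This is the representation that is obtained
in~\cite{PapPit} by reversings.

\subsection{A Counterexample}\label{subsec_example}

It remains to show that regularity cannot be dropped. The example is the dual of a graft matroid in the sense of Seymour~\cite{Seymour:1980}. The seven cycles used below are the faces of an embedding in the
projective plane; the connection between such embeddings and signed-graphic matroids is due to Slilaty~\cite{Slilaty:2005}. Here everything is checked directly.

\begin{theorem}\label{thrm_example}
There is a connected binary matroid on 15 elements that is not signed-graphic, and that has a non-graphic cocircuit satisfying (i) and (ii) of Theorem~\ref{thrm_decomposition}.
\end{theorem}

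\begin{proof}
Let $H$ be the graph consisting of a 4-cycle $a_1a_2a_3a_4$, a complete graph on $b_1,b_2,b_3,b_4$, and the four edges $a_ib_i$. It has 8 vertices and 14 edges. Regard the vertices as a basis of a vector space
over $GF(2)$. Let $N$ be the binary matroid on $E(H)\cup\{z\}$ in which each edge $uv$ is represented by $u+v$, and
\[
z=a_1+a_2+a_3+a_4 .
\]
Put $M=N^*$, and let $Y$ be the edge set of the cycle $a_1a_2a_3a_4$. Then $Y$ is a circuit of $N$ and so a cocircuit of $M$. The matroid $M$ is connected, because $H$ is 2-connected and $\{z,a_1a_2,a_3a_4\}$
is a circuit of $N$.

\emph{The cocircuit $Y$ is non-graphic and satisfies (i).}
We have $H/Y=K_5$, and $z$ is a loop of $N/Y$. So $M\dof Y$ is the direct sum of $M^*(K_5)$ and a coloop, and is not graphic. There are just two bridges, $B_0=E(H)-Y$ and $\{z\}$. We put one in each class.

\emph{Condition (ii) holds.}
By duality $M_B=(N|(B\cup Y))^*$. The matroid $N|(Y\cup\{z\})$ consists of two triangles sharing $z$. It is the cycle matroid of $K_4$ minus an edge, which is planar, so $M_{\{z\}}$ is graphic.

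The other $Y$-component is $M_{B_0}=M^*(H)$. It is represented over $GF(3)$ by any matrix whose rows form a basis of the cycle space of an orientation of $H$. This space has dimension $14-8+1=7$. With indices
modulo 4, consider the directed cycles
\begin{gather*}
C_0=a_4a_3a_2a_1,\qquad C_i=a_ia_{i+1}b_{i+1}b_i\quad(1\le i\le 4),\\
C_5=b_1b_2b_4b_3,\qquad C_6=b_1b_3b_2b_4 .
\end{gather*}
Every edge of $H$ lies on exactly two of them. Suppose that their signed incidence vectors satisfy $\sum\alpha_iC_i=0$. The edges of $Y$ give $\alpha_0=\alpha_1=\dots=\alpha_4$. The edge $b_1b_2$ gives
$\alpha_5=\alpha_1$, while $b_3b_4$ gives $\alpha_5=-\alpha_3$. So $\alpha_0=\dots=\alpha_5=0$, and then $\alpha_6=0$. The seven vectors are therefore a basis. The resulting matrix has two nonzero entries in
each column, so $M_{B_0}$ is signed-graphic.

\emph{The matroid $M$ is not signed-graphic.}
Contracting the four edges $a_ib_i$ in $N$ identifies $b_i$ with $a_i$. The edges $b_ib_j$ and the element $z$ then become the six vectors $a_i+a_j$ and the vector $a_1+a_2+a_3+a_4$. These are all the nonzero
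vectors of a 3-dimensional space over $GF(2)$, so they form the Fano matroid $F_7$. Hence $M$ has an $F_7^*$ minor and is not ternary, whereas every signed-graphic matroid is ternary.
\end{proof}

The example locates the gap in~\cite{PapPit}. The proof there glues two representations along $Y$ to form a signed graph $\Sigma$. It then derives $M=M(\Sigma)$ by taking symmetric differences of cocircuits of
$M(\Sigma)$. This presupposes that $M(\Sigma)$ is binary, which is not proved and need not be true. In the example, $M_{B_0}$ is represented by a signed graph with vertices $C_0,\dots,C_6$, in which the negative
cycles $C_0C_1C_5C_3$ and $C_0C_2C_6C_4$ meet only at $C_0$. Gluing in the bridge $\{z\}$ splits $C_0$ into two vertices and makes these cycles disjoint. By the theorem of Pagano and of Slilaty and
Qin~\cite{Pagano:1998,SliQin:07}, a connected signed graph with two disjoint negative cycles cannot have a binary non-graphic matroid. So the glued signed graph represents a non-binary matroid, and not $M$.
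The difficulty does not arise in Tutte's theorem, because the cycle matroid of a graph is always binary.

\end{document}
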